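\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper,total={6in,9.1in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pv}{\mathrm{p.v.}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}

\title[Localization of plasmon resonances without convexity]{Sharp Weyl's laws and localization of plasmon resonances without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

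\begin{abstract}
We study how the curvature of a smooth closed hypersurface in $\R^d$, $d\ge3$, governs the size of its Neumann--Poincar\'e eigenfunctions. Ammari, Chow and Liu showed that local averages of their derivatives of order $\alpha$ concentrate at points of high curvature. They assumed ellipticity, which means strict convexity when $d=3$, and expected this to be unnecessary. We remove the assumption and the averaging. For every $\alpha>-d/2$ we prove a pointwise Weyl's law, uniform across parabolic and flat points, with a remainder of optimal order. The leading-order law survives at $\alpha=-d/2$, and a surface in $\R^3$ shows that it fails for all smaller $\alpha$. We deduce the sharp remainder in the eigenvalue asymptotics on every smooth boundary, its improvement when periodic trajectories have measure zero, and a quantum ergodicity theorem, all with no curvature hypothesis.
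\end{abstract}

\maketitle

\noindent{\bf Keywords:} surface plasmon resonance, localization, Neumann--Poincar\'e operator, pointwise Weyl's law, non-elliptic operators, quantum ergodicity

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification:} 35P20, 58J50, 58J51, 35Q60

\section{Introduction}

\subsection{Mathematical setup}
Let $D\subset\R^d$, $d\ge3$, be a bounded open set with $C^\infty$ boundary and outward normal $\nu$, and put $n=d-1$. Suppose that the permittivity $\gamma_D$ equals $\gamma_c$ in $D$ and $\gamma_m>0$ outside. A plasmon is a nonzero decaying solution of $\nabla\cdot(\gamma_D\nabla U)=0$. With $\varpi_d=|\mathbb S^{d-1}|$, the single-layer potential and the Neumann--Poincar\'e (NP) operator are
\[
\cS\phi(x)=\int_{\p D}\frac{\phi(y)\,d\sigma(y)}{(2-d)\varpi_d|x-y|^{d-2}},\qquad
\cK^*\phi(x)=\int_{\p D}\frac{\langle x-y,\nu(x)\rangle}{\varpi_d|x-y|^d}\phi(y)\,d\sigma(y).
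\]
Plasmons are the potentials $U=\cS\phi$ with $\cK^*\phi=\lambda\phi$ and $\lambda=\frac{\gamma_c+\gamma_m}{2(\gamma_c-\gamma_m)}$. The operator $\cK^*$ is compact and self-adjoint for the energy product $\langle-\cS\phi,\phi'\rangle$ \cite{KPS}. We list its nonzero eigenvalues $\lambda_i$ with multiplicity and choose eigenfunctions $\phi_i$ that are orthonormal for this product. They are smooth. We write $|D|=(1-\Delta_{\p D})^{1/2}$.

Let $\II$ be the second fundamental form, taken positive on spheres. For a unit covector $\theta$ at $x\in\p D$, set
\[
q(x,\theta)=\tfrac14\big(\operatorname{tr}\II_x-\II_x(\theta,\theta)\big),\qquad
q_\pm=\max(\pm q,0),\qquad \kappa(x)=\max_\theta|q(x,\theta)|.
\]
Since $n\ge2$, we have $\kappa(x)\asymp|\II_x|$. Our main result is that, if $m=d+2\alpha>0$, then
\begin{equation}\label{main}
\sum_{\pm\lambda_i>h}\big||D|^\alpha\phi_i(x)\big|^2
=\frac{2h^{-m}}{m(2\pi)^n}\int_{\mathbb S^{n-1}}q_\pm(x,\theta)^m\,d\theta
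+O\Big(h^{-\frac m2}\Big(1+\frac{\kappa(x)}{\sqrt h}\Big)^{(m-2)_+}\Big)
\end{equation}
uniformly in $x\in\p D$ and $0<h\le1$. Nothing is assumed about the shape of $D$.

\subsection{Physical relevance and relation to earlier studies}
The choices $\alpha=0$ and $\alpha=-1$ in \eqref{main} have the orders of the surface charge and of the potential of a resonant mode. Concentration of these modes at high curvature was observed numerically in \cite{BLLW}. Ammari, Chow and Liu \cite[Theorem 4.1]{ACL} averaged the sums in \eqref{main}, restricted to a spectral window, over slowly shrinking neighborhoods of two points, and found the limit of the quotient. They required

\smallskip
\noindent{\bf Assumption (A).} $q(x,\theta)\neq0$ for all $(x,\theta)$.
\smallskip

\noindent This is ellipticity of $\cK^*$. For $d=3$ it means positive Gaussian curvature. They suggested in \cite[Section 3.1]{ACL} that it could be dropped, and it is still imposed in the sequel \cite{ACLS}. As in \cite{ACLS}, we work with $C^\infty$ boundaries, the setting of the symbolic calculus used in both papers.

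Theorem \ref{loc} proves the localization theorem without (A) for all $\alpha\ge-d/2$, with arbitrary shrinking neighborhoods or none at all. Theorem \ref{counter} shows that the Weyl's law behind it can fail for every $\alpha<-d/2$ when $d=3$. Theorem \ref{qe} removes (A) from the quantum ergodicity result \cite[Corollary 4.3]{ACL}.

For the eigenvalues, the leading asymptotics on general surfaces in $\R^3$ are due to Miyanishi \cite{Mi} and Miyanishi and Rozenblum \cite{MR}, who rely on the theorem of Birman and Solomyak \cite{BS}. They give $|\lambda_i^\pm|=(C_\pm/i)^{1/2}+o(i^{-1/2})$. Ji, Kawagoe and Miyanishi \cite{JKM} recently reached the remainder $o(i^{-1})$, assuming positive Gaussian curvature and a null set of periodic trajectories. Whenever $C_\pm>0$, Theorem \ref{count} gives $O(i^{-1})$ on every smooth surface, and $o(i^{-1})$ under the dynamical hypothesis alone. It applies in all dimensions $d\geq3$.

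Under (A), sharp remainders follow by applying H\"ormander's theory \cite{H68} to a parametrix of $\cK^*$, so the content of our results lies in the non-elliptic case. There, Andreev \cite{And} obtained remainder estimates for counting functions of compact pseudodifferential operators in Euclidean domains by a variational method. We know of no earlier pointwise law in this case.

\subsection{Discussion of the technical novelty}
Without (A), the energy surface reaches the zero section. A small eigenvalue then no longer determines the frequency of its eigenfunction, and all frequencies up to $\kappa(x)/h$ take part. We treat each dyadic frequency $\Lambda$ by H\"ormander's method, using $e^{\ii t\cK^*}$ for $|t|\lesssim\Lambda^2$. Uniformity near flat points comes from rescaling space by $\kappa(x)$, in the spirit of Ivrii's multiscale analysis \cite{Iv}.

The main difficulty arises at parabolic points. There, trajectories can return to their starting point after arbitrarily short times, and for $m=2$ a single frequency scale can use up the whole admissible error. We remove the quadratic term in time from the phase by a change of variables, and then use that $q(x,\cdot)$ is a quadratic form. This shows that only boundedly many scales are critical for each remaining direction (Lemma \ref{osc}), so that no logarithm is lost.

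Section \ref{s2} collects the symbols. Section \ref{s3} proves the Weyl's laws and quantum ergodicity, and Section \ref{s4} applies them to plasmons. Section \ref{s5} proves optimality. The appendix contains a lemma on the Hamiltonian flow.

\section{Symbols of the potential operators}\label{s2}

We write $\Psi^k$ for the classical pseudodifferential operators of order $k$ on $\p D$, and $\Op$ for left quantization. Norms and inner products are those of $L^2$. The letter $N$ denotes an arbitrarily large integer.

The operator $-\cS\in\Psi^{-1}$ is positive and invertible, with principal symbol $1/(2|\xi|)$. Its powers are classical \cite{Se}. By the identity $\cS\cK^*=\cK\cS$ \cite{KPS}, the operator
\[
A=(-\cS)^{1/2}\cK^*(-\cS)^{-1/2}
\]
is self-adjoint, with orthonormal eigenfunctions $u_i=(-\cS)^{1/2}\phi_i$. The next lemma is essentially known: see \cite{MR,ACL} for the principal symbol and \cite{JKM} for the parity argument.

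\begin{Lemma}\label{symb}
The operator $A\in\Psi^{-1}$ has principal symbol $p(x,\xi)=|\xi|^{-1}q(x,\xi/|\xi|)$. In any chart, the term $a_{-2}$ of its symbol is purely imaginary. If $\II$ vanishes to infinite order at a point, so do all homogeneous terms of the symbol.
\end{Lemma}

\begin{proof}
The leading part of the kernel of $\cK^*$ is $\II_x(z,z)/(2\varpi_d|z|^d)$, $z\in\R^n$. The Fourier transform of $|z|^{2-d}/((d-2)\varpi_d)$ is $1/(2|\xi|)$. Hence that of $z_kz_l/(\varpi_d|z|^d)$ is $\p_{\xi_l}(\xi_k/(2|\xi|))$, which gives $p$.

In the kernels of $\cK^*$ and $\cS$, the $k$-th homogeneous term after the leading one has parity $(-1)^k$. The same holds for their symbols, and this property passes to products, inverses and square roots. So $a_{-2}$ is odd in $\xi$. As $A$ preserves real functions, $a_{-2}(y,-\xi)=\overline{a_{-2}(y,\xi)}$, and therefore $a_{-2}$ is imaginary. Finally, each term of the symbol depends on a finite jet of $\p D$ and vanishes for a hyperplane.
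\end{proof}

Fix $x\in\p D$. Choose coordinates $y$ centered at $x$ in which $d\sigma=dy$ and the metric is Euclidean at $y=0$. Take cutoffs $0\le\chi_1,\chi_2,\chi_3\le1$ in the chart, with $\chi_1=1$ near $0$ and $\chi_{k+1}=1$ near $\operatorname{supp}\chi_k$. All of this can be done with bounds independent of $x$. Write $\chi_3A\chi_3=\Op(a)$, and keep the letter $p$ for the principal part of $a$. Pseudolocality gives
\begin{equation}\label{transfer}
\|A\chi_2u-\chi_2\Op(a)u\|\lesssim\|(1-\chi_1)u\|+\|u\|_{H^{-N}}
\end{equation}
for Schwartz functions $u$ on $\R^n$. For $\gamma\in C_c^\infty(\R^n\setminus0)$ and $\Lambda\gtrsim1$, put
\[
e_\gamma(y)=\chi_2(y)\frac{\Lambda^{n/2}}{(2\pi)^n}\int e^{\ii\Lambda y\cdot\omega}\gamma(\omega)\,d\omega .
\]
Then $\|e_\gamma\|\lesssim1$. Integration by parts in $\omega$ and \eqref{transfer} show that
\begin{equation}\label{flat}
\|Ae_\gamma\|\lesssim\Lambda^{-1-k}\quad\text{if } a_{-1-l}(y,\cdot)=O(|y|^{k-l})\text{ for }0\le l<k.
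\end{equation}

Let $B\in\Psi^{(m-n)/2}$ have principal symbol $b_0$, and define
\[
E_B^\pm(x,h)=\sum_{\pm\lambda_i>h}|Bu_i(x)|^2 .
\]
Proofs are written for the sign $+$; for the other sign, replace $A$ by $-A$. The projection $\Pi=1_{(h,\infty)}(A)$ has finite rank and a smooth kernel, and
\[
E_B^+(x,h)=\|\Pi v\|^2,\qquad v=B^*\delta_x=\chi_2\mathcal F^{-1}\bar b+v_\infty .
\]
Here $b(\xi)$ is a symbol that equals $b_0(x,\xi)$ up to one order lower, and $v_\infty$ is smooth, both uniformly in $x$. For $B=Id$ we take $b=1$ and $v_\infty=0$.

\section{Pointwise Weyl's law and quantum ergodicity over the Neumann--Poincar\'e operator}\label{s3}

\subsection{The Hamiltonian flow and the propagator}
Let $H_p$ be the Hamiltonian field of $p$. The field $|\xi|^2H_p$ descends to a smooth field $Y$ on the cosphere bundle. Since $q=|\xi|p$, we have $|Yq|\lesssim|q|$. So the flow of $Y$, which we call the \emph{NP flow}, preserves the open sets $\Sigma_\pm=\{\pm q>0\}$. Identify $\Sigma_\pm$ with $\{p=\pm1\}$ by $\xi=|q|\theta$. Then $H_p=q^{-2}Y$, and the Liouville measure is $|q|^n\,d\sigma\,d\theta$. Thus the NP flow preserves the finite measure $|q|^{n-2}d\sigma\,d\theta$ on $\Sigma_\pm$.

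We now fix a length $\ell>0$ with $\kappa(x)\le\ell\lesssim1$. We assume that $m>0$, or that $m=0$ and $\ell\gtrsim1$. Unless stated otherwise, constants do not depend on $x$, $\ell$, $h$ or the index $j\ge0$ below. Put
\[
R=R_j=2^j,\qquad \Lambda=\Lambda_j=R/\ell,\qquad \eps=\eps_j=\Lambda h/\ell,\qquad\text{so that } R\eps=\Lambda^2h .
\]
Let $\psi$ be a real cutoff that equals $1$ on $|\omega|\le1$ and is supported in $|\omega|\le2$. With $\psi_j=\psi(\cdot/\Lambda_j)$, define
\[
v_{\le j}=\chi_2\mathcal F^{-1}(\bar b\psi_j)+v_\infty,\qquad v_j=v_{\le j}-v_{\le j-1},\qquad w_j=v_{\le j}+v_{\le j-1},
\]
and $v_0=v_{\le0}$. Then $\|v_{\le j}\|^2\lesssim\Lambda^m$ if $m>0$, and $\|v_{\le j}\|^2\lesssim1+j$ if $m=0$. For $j\ge1$ we have $v_j=\Lambda^{m/2}e_\gamma$, where $\gamma$ is bounded in $C^\infty$ and supported in $\frac12\le|\omega|\le2$.

In the variables $y=\ell X$ and $\xi=\Lambda\omega$,
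\[
\Lambda^2a(\ell X,\Lambda\omega)=RP(X,\omega)+P_1(X,\omega),\qquad P(X,\omega)=\ell^{-1}p(\ell X,\omega).
\]
Put $P_0=P(0,\cdot)$ and $V=\p_XP(0,\cdot)$. For $\omega$ in a fixed annulus, $P_0$, $\p_XP$ and $P_1$ are bounded with all their derivatives; for $P_0$ this uses $\kappa(x)\le\ell$. Hence the problem
\begin{equation}\label{HJ}
\p_sS=P(-\p_\omega S,\omega),\qquad S(0,\omega)=0
\end{equation}
has a solution for a uniform time, with uniform $C^\infty$ bounds. It does not depend on $j$ or $h$. Below, $s_0>0$ is a small constant.

\begin{Proposition}\label{wkb}
For $\gamma$ as above there is an amplitude $c(s,\omega)$, bounded in $C^\infty$ and supported in $\frac13\le|\omega|\le3$, such that for $|s|\le s_0$
\[
\|e^{\ii s\Lambda^2A}e_\gamma-\chi_2u(s)\|\lesssim|s|R^{-N},\qquad
u(s,y)=\frac{\Lambda^{n/2}}{(2\pi)^n}\int e^{\ii\Lambda y\cdot\omega+\ii RS(s,\omega)}c(s,\omega)\,d\omega,
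\]
and
\begin{equation}\label{cinit}
c(0,\cdot)=\gamma,\qquad \p_sc(0,\cdot)=\ii a_{-2}(0,\cdot)\gamma-\dv(V\gamma)+O(R^{-1}).
\end{equation}
Consequently, for $j\ge1$ and $w\in\{v_j,w_j\}$,
\begin{equation}\label{pair}
\Lambda^{-m}\langle e^{\ii s\Lambda^2A}v_j,w\rangle=\int e^{\ii RS}c_w(s,\omega)\,d\omega+\rho(s),
\end{equation}
with $|\rho(0)|\lesssim R^{-N}$ and $|\rho(s)-\rho(0)|\lesssim|s|R^{-N}$. The amplitude $c_w$ has the same bounds and support as $c$, and
$\Lambda^mc_{w_j}(0,\omega)\,d\omega=(2\pi)^{-n}|b|^2(\psi_j^2-\psi_{j-1}^2)\,d\xi$.
\end{Proposition}

\begin{proof}
Let $\varphi=X\cdot\omega+S$ and $X_*=-\p_\omega S$. Applying $-\ii\p_s-\Lambda^2\Op(a)$ to $u$ replaces the amplitude $c$ by
\[
R\big(P(X_*,\omega)-P(X,\omega)\big)c-\ii\p_sc-P_1c .
\]
Any amplitude $f(X,\omega)$ equals $f(X_*,\omega)+\p_\omega\varphi\cdot\tilde f$, where $\tilde f=\int_0^1\p_Xf(X_*+\tau(X-X_*),\omega)\,d\tau$. So it may be replaced by $f(X_*,\omega)+\ii R^{-1}\dv_\omega\tilde f$. Iterating this, we obtain the amplitude
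\[
-\ii\big(\p_s+\p_XP(X_*,\omega)\cdot\p_\omega+f_0\big)c+\sum_{1\le k<N}R^{-k}L_kc+R^{-N}f_N .
\]
Here $f_0$ and the coefficients of the differential operators $L_k$ are bounded in $C^\infty$ and independent of $X$. The function $f_N$ and its $\omega$-derivatives are $O(1+|X|)$.

We take $c=\sum_{k<N}R^{-k}c_k$ and solve the transport equations with $c_0(0)=\gamma$ and $c_k(0)=0$ for $k\geq1$. The supports move with bounded speed, and the equation at $s=0$ gives \eqref{cinit}. Since $\varphi$ is non-stationary for large $X$, the remaining error is $O(\Lambda^{n/2}R^{-N}(1+|X|)^{-n})$. Its $L^2(dy)$ norm is $O(R^{n/2-N})$.

On the support of $1-\chi_1$ we have $R|\p_\omega S|\le\Lambda|y|/2$ if $s_0$ is small. So the right side of \eqref{transfer} is $O(\Lambda^{-N})$ for $u$ and for $\p_su$. As $\Lambda\gtrsim R$, Duhamel's formula gives the first assertion. The same bounds allow us to discard $\chi_2$ and $v_\infty$ in $\langle\chi_2u(s),w\rangle$. Plancherel's formula then gives \eqref{pair}.
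\end{proof}

\subsection{Two oscillatory integrals}
Fix an even real $\chi\in C_c^\infty(-s_0,s_0)$ with $\chi=1$ near $0$, and put
\[
F(z)=\frac12+\frac1{2\pi\ii}\,\pv\!\int\chi(s)e^{\ii sz}\frac{ds}s,\qquad r=1_{(0,\infty)}-F .
\]
The function $r$ is rapidly decreasing, and odd away from $0$. Let $c$ be any amplitude that is bounded in $C^\infty$ and supported in $|s|\le s_0$, $\frac13\le|\omega|\le3$. Define
\begin{align*}
I&=\iint e^{\ii R(S-s\eps)}c\,d\omega\,ds,\\
\Delta&=\frac12\int c(0,\omega)\,d\omega+\frac1{2\pi\ii}\,\pv\!\iint e^{\ii R(S-s\eps)}c\,d\omega\frac{ds}s-\int_{P_0>\eps}c(0,\omega)\,d\omega .
\end{align*}
Let $C_0\ge1$ be a uniform bound for $2|\p_sS|$, and write $\beta(t)=t/(1+t)^2$.

\begin{Lemma}\label{osc}
{\rm(a)} If $\eps\ge C_0$, then $|I|+|\Delta|\lesssim R^{-N}$.

{\rm(b)} If $\ell=\kappa(x)$ and $0<\eps\le C_0$, then $|I|+|\Delta|\lesssim R^{-1/3}$, and
\[
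|I|\lesssim\frac{\eps^{1/6}}{R\eps},\qquad
|\Delta|\lesssim\frac1{R\eps}\Big(\eps^{1/6}+\mathfrak m_x([\eps/2,16\eps])+\beta(R^{2/3}\eps)\Big).
\]
Here $\mathfrak m_x$ is a measure on $\R$ of uniformly bounded mass that depends only on $x$.

{\rm(c)} Suppose in addition that $n=2$ and that $V(\theta)=0$ at every double zero $\theta$ of $q(x,\cdot)$. Then the term $\beta$ can be omitted, if $s_0$ and the constants are allowed to depend on $x$.
\end{Lemma}

\begin{proof}
Suppose that, for a given $\omega$, we have $\pm(\p_sS-\eps)\gtrsim\eps$ on the whole time interval. Substitute $s'=(S-s\eps)/\eps$. The $s$-integral in $I$ is then $O((R\eps)^{-N})$, and the principal value is $\pm\pi\ii\,c(0,\omega)+O((R\eps)^{-N})$. Since $\p_sS(0,\cdot)=P_0$, such $\omega$ contribute $O((R\eps)^{-N})$ to $\Delta$. This proves (a). We turn to (b).

\emph{Step 1: removing the quadratic term in time.}
By \eqref{HJ}, $S=sP_0-\frac12s^2V\cdot\p_\omega P_0+O(s^3)$. Hence
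\[
S^\flat(s,\omega):=S\big(s,\omega+\tfrac s2V(\omega)\big)=sP_0(\omega)+O(s^3).
\]
Both $P$ and $V$ are homogeneous of degree $-1$ in $\omega$. Uniqueness in \eqref{HJ} therefore gives $S^\flat(\zeta^2t,\zeta\theta)=\zeta S^\flat(t,\theta)$. We substitute $\omega+\frac s2V(\omega)$ for $\omega$, and then set $\omega=\zeta\theta$ and $s=\zeta^2t$, with $|\theta|=1$ and $\frac14\le\zeta\le4$. We have $ds/s=dt/t$, and the phase becomes
\[
\Phi=Rt\zeta\big(G(t,\theta)-\eps\zeta\big),\qquad G(0,\cdot)=Q:=q(x,\cdot)/\kappa(x),\qquad \p_tG(0,\cdot)=0 .
\]
The function $G$ is bounded in $C^\infty$. We absorb all Jacobians into $c$.

\emph{Step 2: normal forms.}
The function $Q$ lies in the compact set of quadratic forms whose maximum modulus on $\mathbb S^{n-1}$ is $1$. No such form vanishes to third order at a point of the sphere. So at each point $Q\ne0$, or $dQ\ne0$, or else $Q=dQ=0$ and $\p_{\theta_1}^2Q\neq0$ for some local coordinate $\theta_1$. In the last case we apply the Morse lemma with parameters in $\theta_1$. After shrinking $s_0$, taking a finite partition of unity in $\theta$, and using $t$-dependent coordinates $(u,\theta')$ on the sphere, we are in one of three cases:
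\begin{itemize}
\item[(i)] $|G|\gtrsim1$; here there is no variable $u$, and we put $\theta'=\theta$ and $g=G$;
\item[(ii)] $G=u$; here we put $g=0$;
\item[(iii)] $G=g(t,\theta')\pm u^2$.
\end{itemize}
All bounds are uniform, by compactness. In (iii), $g$ is a critical value of $G$, so $\p_tg(0,\theta')=0$. Thus in every case
\[
g(t,\theta')=g_0(\theta')+g_2(\theta')t^2+O(t^3).
\]
Let $\mathfrak m_x$ be the sum over the patches of the push-forwards of $d\theta'$ by $g_0$; if there is no variable $\theta'$, then $d\theta'$ is a unit point mass. The normal forms also give
\begin{equation}\label{sublevel}
|\{\theta:|Q(\theta)|\le\eta\}|\lesssim\eta^{1/2}.
\end{equation}

\emph{Step 3: dyadic time intervals.}
Fix $\theta'$ and a dyadic number $\delta\le1$. Let $e(t,\zeta,u)$ be supported in the patch and in $\delta/2\le|t|\le2\delta$, and bounded under repeated application of $t\p_t$, $\p_\zeta$ and $\p_u$. Put $K_\delta=\int e^{\ii\Phi}e\,du\,d\zeta\,dt/t$. With a small constant $c_*$, let
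\[
\delta_*=c_*\eps^{1/2}\ \text{ if }g_0\in[\eps/2,16\eps],\qquad \delta_*=c_*\eps^{1/3}\ \text{ otherwise}.
\]
We claim that
\begin{align}
|K_\delta|&\lesssim(R\delta)^{-1/2}(1+R\delta\eps)^{-1/2}&&\text{always},\label{K1}\\
|K_\delta|&\lesssim(R\delta)^{-1/2}(1+R\delta\eps)^{-2}&&\text{if $\delta\le\delta_*$, or if $g$ is replaced by $g_0$}.\label{K2}
\end{align}
In case (i), $(2t\p_t-\zeta\p_\zeta)\Phi=Rt\zeta(G+2t\p_tG)$ has size $R\delta$. Integration by parts gives $|K_\delta|\lesssim(1+R\delta)^{-2}$, which implies both bounds.

In cases (ii) and (iii) we first integrate in $u$. On the factor $e^{\ii Rt\zeta(G-g)}$, the operators $t\p_t$ and $\zeta\p_\zeta$ act as multiples of $u\p_u$, which we move onto $e$. By van der Corput's lemma, the new amplitude is thus $O((R\delta)^{-1/2})$ together with all its $t\p_t$ and $\p_\zeta$ derivatives. The new phase is $R\delta f$, where
\[
f(\tau,\zeta)=\tau\zeta\big(g(\delta\tau)-\eps\zeta\big),\qquad t=\delta\tau .
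\]
As $\p_\zeta^2f=-2\tau\eps$, van der Corput's lemma in $\zeta$ gives \eqref{K1}.

For \eqref{K2}, put $M=|g_0|+|g_2|\delta^2+\eps$. If $\delta\le\delta_*$, then $\delta^3\lesssim c_*^3\eps$, and all derivatives of $f$ are $O(M)$. Up to $O(\delta^3)$, the quantities $\tau^{-1}\p_\zeta f$ and $\zeta^{-1}\p_\tau f$ equal
\[
Z_1=g_0+g_2\delta^2\tau^2-2\eps\zeta,\qquad Z_2=g_0+3g_2\delta^2\tau^2-\eps\zeta .
\]
Now
\[
3Z_1-Z_2=2g_0-5\eps\zeta,\qquad Z_2-Z_1=2g_2\delta^2\tau^2+\eps\zeta .
\]
The first expression has modulus at least $\eps/4$ if $g_0\notin[\eps/2,16\eps]$. The second is at least $\eps/8$ if $\delta\le c_*\eps^{1/2}$. In either case $|Z_1|+|Z_2|\gtrsim\eps$, and the two identities then give $|Z_1|+|Z_2|\gtrsim M$. So $|\nabla f|\gtrsim M$ for small $c_*$, and two integrations by parts prove \eqref{K2}. If $g$ is replaced by $g_0$, then $g_2$ and the cubic error disappear, and the argument works for every $\delta$.

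\emph{Step 4: summation.}
For fixed $\theta'$, the integral $I$ is a sum of terms $\delta K_\delta$. By \eqref{K1} it is $O(R^{-1/2})$. Using \eqref{K2} for $\delta\le\delta_*$ and \eqref{K1} for the other $\delta$, we also get
\[
|I|\lesssim R^{-1}\eps^{-1/2}\log(2+1/\eps)\lesssim (R\eps)^{-1}\eps^{1/6}.
\]

In $\Delta$, write $c=\chi(t)\,c|_{t=0}+t\tilde c$ in the coordinates of Step 2. The second term gives an integral of the type $I$. In the first term we replace $g$ by $g_0$. If $R\delta^3\le1$, the factor $e^{\ii Rt\zeta(g-g_0)}-1$ is $R\delta^3$ times an amplitude with the bounds of Step 3. If $R\delta^3>1$, we estimate the two integrals separately. For fixed $\theta'$, the cost of the replacement is thus bounded by a constant times
\begin{equation}\label{cost}
\sum_\delta\frac{\min(1,R\delta^3)}{(R\delta)^{1/2}(1+R\delta\eps)^2}+\sum_{\delta>\delta_*}\frac1{R\delta\eps^{1/2}}
\lesssim\frac1{R\eps}\Big(\beta(R^{2/3}\eps)+\frac{\eps^{1/2}}{\delta_*}\Big).
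\end{equation}
Here the terms of the first sum decay geometrically on both sides of $\delta=R^{-1/3}$. Integration in $\theta'$ gives the stated bound. The cost is also $\lesssim\sum_\delta\min(1,R\delta^3)(R\delta)^{-1/2}\lesssim R^{-1/3}$.

What is left of $\Delta$ is $-\iint r\big(R\zeta(Q-\eps\zeta)\big)\,c|_{t=0}\,d\zeta\,d\theta$. We have
\[
|\{(\zeta,\theta):|Q-\eps\zeta|\le\eta\}|\lesssim\min(\eta^{1/2},\eta\eps^{-1/2}).
\]
For $\eta\ge\eps$ this follows from \eqref{sublevel}. For $\eta<\eps$, note that $|Q|\le5\eps$ and that $\zeta$ lies in an interval of length $2\eta/\eps$. So the remaining integral is $O(\min(R^{-1/2},R^{-1}\eps^{-1/2}))$. This proves (b).

For (c), choose the patches for the single form $Q$, so that (iii) occurs only around double zeros $\theta_*$. By hypothesis, $P$ and $dP$ vanish at $(0,\theta_*)$, which is then a fixed point of the flow. So $S$ and $\p_\omega S$ vanish at $(s,\theta_*)$ for all $s$. As $V(\theta_*)=0$, the same is true of $S^\flat$, and hence $g\equiv0$. The replacement therefore costs nothing in cases (ii) and (iii). In case (i) its cost is $\lesssim\sum_\delta R\delta^3(1+R\delta)^{-2}\lesssim R^{-1}$.
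\end{proof}

\subsection{The pointwise Weyl's law}

\begin{Theorem}\label{weyl}
Let $B\in\Psi^{(m-n)/2}$ have principal symbol $b_0$.

{\rm(a)} If $m>0$, then uniformly in $x\in\p D$ and $0<h\le1$,
\[
E_B^\pm(x,h)=\frac{h^{-m}}{m(2\pi)^n}\int_{\mathbb S^{n-1}}q_\pm^m|b_0|^2(x,\theta)\,d\theta
+O\Big(h^{-\frac m2}\Big(1+\frac{\kappa(x)}{\sqrt h}\Big)^{(m-2)_+}\Big).
\]

{\rm(b)} If $m=0$ and $0<r_1<r_2$, then locally uniformly on $\{\kappa>0\}$,
\[
\lim_{h\to0}\big(E_B^\pm(x,r_1h)-E_B^\pm(x,r_2h)\big)=\frac{\log(r_2/r_1)}{(2\pi)^n}\int_{\pm q(x,\theta)>0}|b_0(x,\theta)|^2\,d\theta .
\]
\end{Theorem}

\begin{proof}
Choose a Schwartz function $\Theta$, with Fourier transform supported in $(-s_0,s_0)$, such that $\Theta(z)\ge\sup_{|z'|\ge|z|}|r(z')|$. To obtain one, convolve $\sup_{|z'|\ge|z|-1}|r(z')|$ with a large nonnegative Schwartz function having that Fourier support. Put
\[
A_j=\Lambda_j^2(A-h),\qquad \eta_j=\langle\Theta(A_j)v_j,v_j\rangle,
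\]
and, for $j\ge1$,
\[
d_j=\langle F(A_j)v_j,w_j\rangle-(2\pi)^{-n}\int_{p(x,\xi)>h}|b|^2(\psi_j^2-\psi_{j-1}^2)\,d\xi .
\]
By \eqref{pair}, with suitable amplitudes,
\begin{equation}\label{etad}
\eta_j=\Lambda^m\big(I+O(R^{-N})\big),\qquad d_j=\Lambda^m\big(\Delta+O(R^{-N})\big)\qquad(j\ge1).
\end{equation}
For $k\le j$ we have $|r(A_j)|\le\Theta(A_k)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cross}
|\langle r(A_j)v_j,v_k\rangle|\le(\eta_j\eta_k)^{1/2}\qquad(k\le j).
\end{equation}
Next, $\|\Pi v_{\le j}\|^2-\|\Pi v_{\le j-1}\|^2=\re\langle\Pi v_j,w_j\rangle$ and $\Pi=F(A_j)+r(A_j)$. Since $\Pi v_{\le j}\to\Pi v$, we obtain for every $J\ge0$
\begin{equation}\label{tele}
\begin{split}
E_B^+(x,h)=\|\Pi v_{\le J}\|^2&+(2\pi)^{-n}\int_{p(x,\xi)>h}|b|^2(1-\psi_J^2)\,d\xi\\
&+\sum_{j>J}\re\big(d_j+\langle r(A_j)v_j,w_j\rangle\big).
\end{split}
\end{equation}

(a) Take $J=0$ and $\ell=\max(\kappa(x),\sqrt h)$, and put $\mathcal R=h^{-m/2}(\ell/\sqrt h)^{(m-2)_+}$. We show that
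\begin{equation}\label{sums}
\sum_j|d_j|+\Big(\sum_j\eta_j^{1/2}\Big)^2\lesssim\mathcal R .
\end{equation}
For $\Lambda\le C_0h^{-1/2}$, which includes $j=0$, the trivial bounds $\eta_j,|d_j|\lesssim\Lambda^m$ contribute $O(h^{-m/2})$. For $\eps\ge C_0$, Lemma \ref{osc}(a) gives the contribution $O(\ell^{-m})=O(h^{-m/2})$.

The other indices satisfy $C_0h^{-1/2}<\Lambda<C_0\ell/h$. They occur only when $\ell=\kappa(x)$, and for them
\[
\frac{\Lambda^m}{R\eps}=\frac{\Lambda^{m-2}}h\lesssim\mathcal R .
\]
The sequences $\eps_j$ and $R_j^{2/3}\eps_j$ are geometric. So the sums of $\eps_j^{1/12}$, of $\mathfrak m_x([\eps_j/2,16\eps_j])$ and of $\beta(R_j^{2/3}\eps_j)$ over these indices are bounded. Lemma \ref{osc}(b) and \eqref{etad} now give \eqref{sums}. By \eqref{cross}, the last sum in \eqref{tele} is $O(\mathcal R)$, and so is $\|\Pi v_0\|^2$.

It remains to replace $|b|^2(1-\psi_0^2)$ by $|b_0|^2$. The ball $|\xi|\le2h^{-1/2}$ costs $O(h^{-m/2})$. Each further dyadic shell $|\xi|\asymp\Lambda\lesssim\ell/h$ costs $O(\Lambda^{m-1})=O(\mathcal R\eps)$. Integrating $|b_0|^2$ over $\{|\xi|<q_+/h\}$ in polar coordinates gives the main term.

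(b) Take $\ell=\kappa(x)\gtrsim1$. Lemma \ref{osc} gives $\eta_j,|d_j|\lesssim2^{-j/3}$, so the last sum in \eqref{tele} is $O(2^{-J/6})$ for all $h$. Subtract the identities \eqref{tele} for $r_1h$ and $r_2h$, and let $h\to0$ with $J$ fixed. The projections $1_{(r_1h,r_2h]}(A)$ tend strongly to zero, and $v_{\le J}$ stays in a compact subset of $L^2$. The difference of the integrals tends to the stated limit. This convergence is uniform, because by \eqref{sublevel} the directions with $0<q\le\eta$ contribute $O(\eta^{1/2})$. Finally let $J\to\infty$.
\end{proof}

\subsection{Eigenvalue asymptotics}
Let $\lambda_i^\pm$ be the positive and the negative eigenvalues, ordered by decreasing modulus. Put
\[
N_\pm(h)=\#\{i:\pm\lambda_i>h\},\qquad C_\pm=\frac1{n(2\pi)^n}\iint q_\pm^n\,d\theta\,d\sigma .
\]

\begin{Theorem}\label{count}
On every smooth boundary, $N_\pm(h)=C_\pm h^{-n}+O(h^{1-n})$. In particular, if $C_\pm>0$, then
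\[
|\lambda_i^\pm|=(C_\pm/i)^{1/n}+O(i^{-2/n}).
\]
If the periodic points of the NP flow form a null set in $\Sigma_\pm$, then $O$ can be replaced by $o$ in both formulas.
\end{Theorem}

At the highest frequencies, the proof of the last statement adapts the arguments of Duistermaat and Guillemin \cite{DG}, in the pointwise form of \cite{SV,SZ}.

\begin{proof}
Take $B=Id$, so that $m=n\ge2$. The remainder in Theorem \ref{weyl}(a) is $O(h^{1-n})$ uniformly in $x$, and integration gives the first formula. The second follows by inversion. For the last statement it suffices, by dominated convergence, to show that the pointwise remainder is $o(h^{1-n})$ for almost every $x$. Constants may now depend on $x$.

\emph{Step 1: flat points.} Let $\kappa(x)=0$. If $n\ge3$, the bound $O(h^{-n/2})$ is enough. Let $n=2$. Almost every flat point is a density point of $\{\kappa=0\}$, and there $\II$ vanishes to infinite order. With $\ell=1$, Lemma \ref{symb} and \eqref{flat} give $\|\Pi v_j\|\lesssim\Lambda\min(1,\Lambda^{-3}/h)$. Hence $E^+_{Id}(x,h)=O(h^{-2/3})$.

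\emph{Step 2: reduction to the highest frequencies.} Now let $\ell=\kappa(x)>0$. By Lemma \ref{loops} and Fubini's theorem, we may assume:
\begin{equation}\label{nonfocal}
\begin{gathered}
\text{for almost every $\theta$ with $q(x,\theta)>0$, the $H_p$-trajectory of $(x,\theta)$}\\
\text{exists for all time and lies over $x$ only at time $0$.}
\end{gathered}
\end{equation}
If $n=2$, we may also assume the hypothesis of Lemma \ref{osc}(c). Indeed, at a double zero $\theta$ the quadratic form $|\xi|^3p$ has rank one, and the differential in $y$ of its determinant is a nonzero multiple of $V(\theta)$. The differential of a smooth function vanishes almost everywhere on its zero set.

Consider the indices with $\eps_j<\eps_*$, where $\eps_*>0$ is small. We have $\Lambda^n/(R\eps)\lesssim\eps^{n-2}h^{1-n}$. By Lemma \ref{osc}(b) for $n\geq3$, and by (c) for $n=2$, the left side of \eqref{sums} restricted to these indices is
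\[
\lesssim\big(\eps_*^{1/6}+\mathfrak m_x((0,16\eps_*])\big)h^{1-n}+1 .
\]
The bracket tends to $0$ with $\eps_*$. Restricted to $\eps_j\ge C_0$, the left side of \eqref{sums} is $O(1)$. In view of \eqref{cross}, \eqref{tele} and \eqref{sums}, only boundedly many terms remain. So it suffices to prove that
\begin{equation}\label{top}
\langle r(A_j)v_j,v_k\rangle=o(R^{n-1}),\qquad \re d_j=o(R^{n-1}),
\end{equation}
along any sequence $h\to0$ for which $j-k\ge0$ is constant and $\eps_j\to\bar\eps>0$.

\emph{Step 3: limits of spectral measures.} Fix a large annulus. For $\gamma$ supported in it and $\Lambda=\Lambda_j$, let $\mu_\gamma$ be $R$ times the spectral measure of $A_j$ in the vector $e_\gamma$. Put
\[
L(\gamma)=(2\pi)^{-n}\int|\gamma|^2\,\delta(P_0-\bar\eps)\,d\omega .
\]
Proposition \ref{wkb} holds on this annulus for a shorter time. By Euler's identity, $\p_\omega P_0\neq0$ near $\{P_0=\bar\eps\}$. So for $|s|\le s_1$, with $s_1$ small, $S/s$ can serve as one of the coordinates there. Elsewhere the phase $S-s\eps_j$ is non-stationary in $s$. Fourier inversion gives
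\[
\hat\mu_\gamma(s):=R\langle e^{\ii sA_j}e_\gamma,e_\gamma\rangle\longrightarrow2\pi L(\gamma)\delta(s)\quad\text{in }\mathcal D'(-s_1,s_1).
\]
Test $\mu_\gamma$ against translates of a nonnegative Schwartz function with Fourier support in $(-s_1,s_1)$. We find that $\mu_\gamma([z,z+1])$ is bounded by a fixed polynomial in $z$. We also find that its upper limit is at most $CL(\gamma)$, with $C$ independent of $z$ and $\gamma$.

Fix $T>0$. Call $\omega$ good if $P_0(\omega)>0$ and the trajectory of $(x,\omega)$ exists for $|s|\le T$ and lies over $x$ only at $s=0$. The good set is open. By \eqref{nonfocal}, we can write $\gamma=\gamma'+\gamma''$ with $\gamma'$ compactly supported in the good set and $L(\gamma'')$ as small as we wish.

Take a real $\varrho\in C_c^\infty(0,\infty)$ that equals $1$ near all values of $|\xi|$ on the trajectories from $\operatorname{supp}\gamma'$, $|s|\le T$. Then $\varrho(|D|/\Lambda)\Lambda A\varrho(|D|/\Lambda)$ is a self-adjoint semiclassical operator with parameter $1/\Lambda$. By Egorov's theorem \cite[Chapters 11 and 15]{Zw}, its evolution of $e_{\gamma'}$ is microlocalized on those trajectories. By Duhamel's formula, this evolution equals $e^{\ii s\Lambda^2A}e_{\gamma'}$ up to $O(R^{-N})$. Thus $\hat\mu_{\gamma'}(s)=O(R^{-N})$ for $s_1/2\le|s|\le T$.

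It follows that $\int f\,d\mu_{\gamma'}\to L(\gamma')\int f$ for every Schwartz $f$ with Fourier support in $(-T,T)$. By the Cauchy--Schwarz inequality and the bound on unit intervals, passing from $\gamma'$ to $\gamma$ changes both sides by $O(L(\gamma'')^{1/2})$ in the limit. As $T$ is arbitrary, $\mu_\gamma\to L(\gamma)\,dz$ vaguely. By the polynomial bound and polarization,
\begin{equation}\label{odd}
R\langle f(A_j)e_\gamma,e_{\tilde\gamma}\rangle\to0
\end{equation}
for all $\gamma,\tilde\gamma$ and every bounded, rapidly decreasing $f$ that is continuous and odd away from $0$. The choice $f=r$ gives the first part of \eqref{top}.

\emph{Step 4: the second coefficient.} Let $F_1(z)=F(s_1z/s_0)$. The function $F-F_1$ is odd and Schwartz, and $\langle(F-F_1)(A_j)v_j,v_{\le j-3}\rangle$ is negligible by Proposition \ref{wkb}. So by \eqref{odd} we may replace $F$ by $F_1$ in $d_j$. The amplitude in $\Delta$ is then supported in $|s|\le s_1$.

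Away from $\{P_0=\bar\eps\}$, the proof of Lemma \ref{osc}(a) applies. Near this set, use the coordinate $z=S/s$ and integrate out the other coordinates. This leaves the phase $Rs(z-\eps_j)$ and an amplitude $\Gamma(s,z)=\chi(s)\Gamma(0,z)+s\Gamma_1(s,z)$. The first term contributes $-\int r(R(z-\eps_j))\Gamma(0,z)\,dz=O(R^{-2})$, because $r$ is odd. Stationary phase in the second term gives
\[
\Delta=(\ii R)^{-1}\p_s\Gamma(0,\eps_j)+O(R^{-2}).
\]
All cutoffs are real, $b=1$, and $a_{-2}$ is imaginary. So by \eqref{cinit}, $\p_s\Gamma(0,\cdot)$ is real up to $O(R^{-1})$. Hence $\re\Delta=O(R^{-2})$, which completes the proof of \eqref{top}.
\end{proof}

\subsection{Quantum ergodicity}
Suppose that $C_\pm>0$, and let $\mu_\pm$ be the probability measure on $\Sigma_\pm$ proportional to $q_\pm^n\,d\sigma\,d\theta$. Given Theorem \ref{weyl}, the classical argument of \cite{Sh,Ze,CdV} goes through in its commutator form (cf.\ \cite{CHT}).

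\begin{Theorem}\label{qe}
Let $B\in\Psi^0$, and let $\mathbb Eb_0$ be the orthogonal projection in $L^2(\mu_\pm)$ of its principal symbol onto the functions invariant under the NP flow. Then
\[
\limsup_{h\to0}\frac1{N_\pm(h)}\sum_{\pm\lambda_i>h}|\langle Bu_i,u_i\rangle|^2\le\|\mathbb Eb_0\|^2_{L^2(\mu_\pm)} .
\]
If the flow is ergodic on $\Sigma_\pm$, then $\langle Bu_i,u_i\rangle\to\int b_0\,d\mu_\pm$ for all $B\in\Psi^0$, along one subsequence of density one among the indices with $\pm\lambda_i>0$.
\end{Theorem}

\begin{proof}
For $f\in C_c^\infty(\Sigma_\pm)$, let $T_f\in\Psi^2$ have principal symbol $f/p^2$. Then $\ii[A,T_f]\in\Psi^0$ has principal symbol $q^{-2}Yf$, and $\langle[A,T_f]u_i,u_i\rangle=0$. Hence $|\langle Bu_i,u_i\rangle|\le\|(B-\ii[A,T_f])u_i\|$. By Theorem \ref{weyl}(a), integrated in $x$, the upper limit is at most $\|b_0-q^{-2}Yf\|_{L^2(\mu_\pm)}^2$.

A function $g$ is orthogonal to all $q^{-2}Yf$ exactly when $\iint\bar g\,(Yf)|q|^{n-2}d\sigma\,d\theta=0$ for all $f$. Since the flow preserves this measure and $C_c^\infty(\Sigma_\pm)$, this means that $g$ is invariant. Taking the infimum over $f$ proves the inequality. In the ergodic case, apply it to $B-\int b_0\,d\mu_\pm$. Chebyshev's inequality and a diagonal argument over a countable dense set of symbols then give the subsequence.
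\end{proof}

\section{Localization of plasmon resonances at high-curvature points}\label{s4}

The next theorem contains the extension of \cite[Theorem 4.1]{ACL} to arbitrary smooth shapes. As in that paper, put $c_i=\||D|^{-1/2}\phi_i\|^{-2}$.

\begin{Theorem}\label{loc}
Let $m=d+2\alpha$. If $m>0$, then \eqref{main} holds. Moreover, let $0<r_1<r_2$ and $x,x'\in\p D$ with $\II_{x'}\neq0$. Let $\pi_h$ and $\pi_h'$ be any probability measures whose supports shrink to $x$ and $x'$, for example point masses. Then
\begin{equation}\label{ratio}
\lim_{h\to0}\frac{\sum_{r_1h<|\lambda_i|\le r_2h}c_i\int\big||D|^\alpha\phi_i\big|^2d\pi_h}{\sum_{r_1h<|\lambda_i|\le r_2h}c_i\int\big||D|^\alpha\phi_i\big|^2d\pi_h'}
=\frac{\int|q(x,\theta)|^m\,d\theta}{\int|q(x',\theta)|^m\,d\theta}.
\end{equation}
If $m=0$ and also $\II_x\ne0$, the limit exists and equals $1$.
\end{Theorem}

\begin{proof}
Apply Theorem \ref{weyl} to $B=|D|^\alpha(-\cS)^{-1/2}$, which has order $\alpha+\frac12=\frac{m-n}2$ and principal symbol $\sqrt2|\xi|^{\alpha+1/2}$. This gives \eqref{main}. For $\alpha=-\frac12$ the operator $B^*B-2$ is compact, so $c_i\to\frac12$ as $\lambda_i\to0$. The weights therefore do not affect the limit. Now \eqref{ratio} follows because the asymptotics are uniform and their coefficient is continuous in $x$. For $m=0$, use part (b) and the fact that a nonzero quadratic form vanishes only on a null set.
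\end{proof}

\begin{Remark}\rm
In \cite{ACL} the limit is written as a quotient of integrals of $|\xi|^{1+2\alpha}$ over $\{H(x,\cdot)=1\}$, where $H$ is a constant multiple of $p^2$. This agrees with \eqref{ratio} provided that the level set carries the Leray measure $d\xi/dH$. The induced Riemannian measure named there gives a different quantity in general.
\end{Remark}

\begin{Corollary}
Let $m=d+2\alpha>0$. There is a constant $C$ such that
\[
\sum_{|\lambda_i|>h}\big||D|^\alpha\phi_i(x)\big|^2\asymp\Big(\frac{|\II_x|}h\Big)^m\qquad\text{whenever }|\II_x|\ge C\sqrt h,
\]
and the sum is $O(h^{-m/2})$ at all other points. Every single eigenfunction satisfies
\[
\big||D|^\alpha\phi_i(x)\big|^2\lesssim|\lambda_i|^{-m/2}\big(1+|\II_x||\lambda_i|^{-1/2}\big)^{(m-2)_+}.
\]
The boundary values of the electric field, from either side, satisfy
\[
\sum_{\pm\lambda_i>h}|\nabla\cS\phi_i(x)|^2=\frac{h^{-d}}{d(2\pi)^{d-1}}\int q_\pm(x,\theta)^d\,d\theta+O(h^{1-d}).
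\]
\end{Corollary}

\begin{proof}
By homogeneity and compactness, $\int|q|^md\theta\asymp|\II_x|^m$, so the first statement follows from \eqref{main}. The main term of \eqref{main} is continuous in $h$, so the jump at $h=|\lambda_i|$ is bounded by the remainder. This is the second statement. In a local orthonormal frame, the components of $\phi\mapsto\nabla\cS\phi$ are operators of order $0$. Their principal symbols are $\pm\frac12$ in the normal direction and $-\ii\xi/(2|\xi|)$ tangentially. The squared moduli add up to $\frac12$, and Theorem \ref{weyl}(a) with $m=d$ gives the last formula.
\end{proof}

\section{Optimality of the remainder and of the range}\label{s5}

\subsection{The remainder}
The supremum over $x$ of the error bound in \eqref{main} has order $h^{1-m}$ for $m\ge2$ and $h^{-m/2}$ for $0<m\le2$. Neither order can be lowered.

\begin{Proposition}
{\rm(a)} On the sphere, the remainder in \eqref{main} is not $o(h^{1-m})$, and that in $N_+(h)$ is not $o(h^{1-n})$.

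{\rm(b)} Suppose that near $x$ the boundary is the graph of a nonzero harmonic homogeneous cubic $f$ centered at $x$. Then the main term of \eqref{main} vanishes at $x$, but for $0<m\le2$ and small $h$,
\[
E(h):=\sum_{|\lambda_i|>h}\big||D|^\alpha\phi_i(x)\big|^2\asymp h^{-m/2}.
\]
\end{Proposition}

\begin{proof}
(a) Spherical harmonics of degree $k$ have eigenvalue $\frac{d-2}{2(2k+d-2)}$ and multiplicity $\asymp k^{n-1}$. At this value of $h$ the left side of \eqref{main} jumps by $\asymp k^{n-1}k^{1+2\alpha}=k^{m-1}$.

(b) The upper bound is \eqref{main}. Take $\ell=1$ and $B$ as in Theorem \ref{loc}. We have $p(0,\cdot)=0$, and $V=\p_yp(0,\cdot)$ is a nonzero multiple of $|\xi|^{-3}\nabla f(\xi)$. Self-adjointness and Lemma \ref{symb} give $a_{-2}(0,\cdot)=-\frac\ii2\dv V$. So the leading term of the symbol of $BA$ at $x$ is
\[
b_0a_{-2}-\ii V\cdot\p_\xi b_0=-\frac{\ii}{2b_0}\dv(b_0^2V).
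\]
It is not identically zero, since $\dv(|\xi|^{m-n-3}\nabla f)=3(m-n-3)|\xi|^{m-n-5}f$. Hence for some $\gamma$ we have $|BAe_\gamma(x)|\gtrsim\Lambda^{m/2-2}$ for all large $\Lambda$.

By \eqref{flat}, $\|Ae_\gamma\|\lesssim\Lambda^{-2}$, and $\sum_jAv_j$ converges in $L^2$. So $Av$ lies in the closed span of the $u_i$, and $BAe_\gamma(x)=\sum_i\lambda_i\langle e_\gamma,u_i\rangle Bu_i(x)$. Summing the upper bound dyadically gives $\sum_{|\lambda_i|\le h}\lambda_i^2|Bu_i(x)|^2\lesssim h^{2-m/2}$. Splitting the series at $|\lambda_i|=h$, we get
\[
\Lambda^{m/2-2}\lesssim\Lambda^{-2}E(h)^{1/2}+h^{1-m/4}.
\]
Now take $\Lambda$ to be a small fixed multiple of $h^{-1/2}$.
\end{proof}

\subsection{The range of $\alpha$}
For $m<0$ the full sums in \eqref{main} converge, so only the version with a spectral window can be expected to hold. It would say that the sum over $h<|\lambda_i|\le2h$ is asymptotic to a multiple of $h^{-m}\int|q|^md\theta$. This formula is the basis of \cite[Theorem 4.1]{ACL} under (A). Without (A) it fails, even after integration in $x$.

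\begin{Theorem}\label{counter}
There is a smooth domain of revolution in $\R^3$, with $\II_x\neq0$ everywhere, such that for every $\alpha<-3/2$,
\[
\limsup_{h\to0}\ h^{3+2\alpha}\sum_{h<|\lambda_i|\le2h}\big\||D|^\alpha\phi_i\big\|^2=\infty .
\]
\end{Theorem}

For $-7/4<\alpha<-3/2$, the expected coefficient $\int|q|^md\theta$ is bounded on this surface, by \eqref{sublevel}. The failure is caused by eigenvalues that cross zero within a fixed azimuthal mode. Negative eigenvalues in such modes were studied on tori in \cite{AJKKM}, and a zero crossing on oblate spheroids is discussed in \cite{GHS}.

\begin{proof}
Let $f_0(z)=\big((1-z^2)(z^2+\frac14)\big)^{1/2}$, so that $f_0''(0)>0$. Take $0\le\varrho\in C_c^\infty(-1,1)$ equal to $1$ near the compact set $\{f_0''\ge0\}$. Put $f_\tau=f_0+\tau\varrho$ for $0\le\tau\le\tau_0$, with $\tau_0$ so small that $(f_\tau'')_+=(f_0'')_+$. Let $D_\tau$ be obtained by rotating the graph of $f=f_\tau$ about the $z$-axis. The principal curvatures are
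\[
\kappa_1=-f''(1+f'^2)^{-3/2},\qquad \kappa_2=f^{-1}(1+f'^2)^{-1/2}>0,
\]
and the poles are umbilics of positive curvature. Identify the spaces $L^2(\p D_\tau)$ unitarily by diffeomorphisms that respect the rotation. Then $A_\tau$ is a continuous family in $\Psi^{-1}$ that commutes with the angular momentum $\mathcal L=-\ii\p_\vartheta$. If $\xi_1$ is dual to the meridian arclength, then
\[
4|\xi|^3p=\kappa_2\xi_1^2+\kappa_1\xi_\vartheta^2/f^2 .
\]
In particular $q>0$ wherever $\xi_\vartheta=0$. So for some constant $C$,
\begin{equation}\label{ell}
q+C\xi_\vartheta^2/|\xi|^2\gtrsim1\quad\text{uniformly in }\tau .
\end{equation}

\emph{Step 1: counting in each mode.} Let $n_k(\tau)$ be the number of negative eigenvalues of $A_\tau$ on $\mathcal H_k=\ker(\mathcal L-k)$. By \eqref{ell}, the operator $\mathcal P=|D|^{3/2}A_\tau|D|^{3/2}+C\mathcal L^2$ is elliptic of order $2$ with positive principal symbol $p_2$, and it commutes with $\mathcal L$. By the min--max principle, $n_k(\tau)$ is the number of eigenvalues of $\mathcal P$ on $\mathcal H_k$ below $Ck^2$. In particular it is finite.

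Let $(t_l,k_l)$ be the joint eigenvalues of $(\mathcal P,\mathcal L)$. The microlocal Weyl's law for elliptic operators \cite[Section 29.1]{H4} gives, for $t>0$ and every integer $N\ge0$,
\[
K^{-2}\sum_{t_l\le tK^2}(k_l/K)^N\longrightarrow(2\pi)^{-2}\int_{p_2\le t}\xi_\vartheta^N\,dx\,d\xi\qquad(K\to\infty).
\]
Also $k_l^2\lesssim1+|t_l|$. So by polynomial approximation, the measures $K^{-2}\sum_l\delta_{(t_l/K^2,k_l/K)}$ converge vaguely to the push-forward of $(2\pi)^{-2}dx\,d\xi$ by $(p_2,\xi_\vartheta)$. Since $\{p=0\}$ and $\{|\xi_\vartheta|=1\}$ are null sets,
\[
K^{-2}\sum_{|k|\le K}n_k(\tau)\longrightarrow\frac{\operatorname{vol}\{p<0,\ |\xi_\vartheta|\le1\}}{(2\pi)^2}
=\frac1\pi\int\Big(\frac{(f_0'')_+}{f_0+\tau}\Big)^{1/2}dz .
\]
The limit is strictly decreasing in $\tau$. So in every interval there is a point $\tau_*$ at which some $n_k$ is not locally constant. The min--max values of $A_\tau$ on $\mathcal H_k$ are continuous in $\tau$. Hence $n_k(\tau)>n_k(\tau_*)$ along a sequence $\tau\to\tau_*$. Along it, the min--max value of index $n_k(\tau_*)+1$ is a negative eigenvalue that tends to $0$.

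\emph{Step 2: these eigenfunctions have bounded frequency.} Let $u\in\mathcal H_k$ be a unit eigenfunction of $A_\tau$ with negative eigenvalue. Then $\re\langle A_\tau u,|D|u\rangle\le0$. By \eqref{ell} and G\aa rding's inequality,
\[
1\lesssim\re\langle A_\tau u,|D|u\rangle+Ck^2\||D|^{-1}u\|^2+C'\||D|^{-1/2}u\|^2\lesssim(1+k^2)\||D|^{-1/2}u\|^2 .
\]
Interpolation gives $\||D|^{-N}u\|\ge\epsilon_k^N$ for all $N\ge1$, where $\epsilon_k>0$ depends only on $k$.

\emph{Step 3: choice of $\tau$.} Let $U_N$ be the set of $\tau$ for which, for some $k$, the operator $A_\tau$ has an eigenvalue $\lambda$ on $\mathcal H_k$ with $0<-\lambda<\min(1/N,\epsilon_k^{N^2})$. This set is open, and it is dense by Step 1. By Baire's theorem we can fix $\tau\in\bigcap_NU_N$. For each $N$ we then have an eigenpair with $|\lambda|<1/N$ and $\||D|^{-N}u\|\ge|\lambda|^{1/N}$. For fixed $\alpha$ and large $N$, it follows that $\||D|^\alpha(-\cS)^{-1/2}u\|\gtrsim|\lambda|^{1/N}$. At $h=|\lambda|/2$ the quantity in the theorem is therefore $\gtrsim|\lambda|^{3+2\alpha+2/N}$, which tends to infinity with $N$.
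\end{proof}

\appendix
\section{Returning trajectories of the Hamiltonian flow}

For elliptic operators, Safarov and Vassiliev \cite{SV} compare loops with periodic trajectories by an argument with density points. The version we need uses the algebraic form of $p$.

\begin{Lemma}\label{loops}
Almost every $H_p$-trajectory on $\{p=\pm1\}$ exists for all time. Almost every point $(x,\xi)\in\{p=\pm1\}$ whose trajectory lies over $x$ at some nonzero time is periodic.
\end{Lemma}

\begin{proof}
By Poincar\'e recurrence, almost every orbit of $Y$ in $\Sigma_+$ spends infinite time, in both directions, in a set where $q$ is bounded below. The $H_p$-time along it is $\int q^2\,ds$, which therefore diverges. This proves the first claim.

Write $(x^*,\xi^*)$ for the image of $(x,\xi)\in\{p=1\}$ at time $T$. We have $\xi^*\cdot\p_Tx^*=-1$. So near any return, the implicit function theorem gives a smooth function $T(x,\xi)$ such that all nearby returns occur at time $T(x,\xi)$. Countably many such functions account for all returns. Fix one of them and a density point of the set $\{x^*=x\}$. At this point $x^*-x$ vanishes to infinite order.

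The flow preserves the form $\xi\cdot dx$ on $\{p=1\}$, so $\xi^*\cdot dx^*=\xi\cdot dx-dT$. Thus $(\xi^*-\xi)\cdot dx+dT$ vanishes to infinite order at our point. Taking the exterior derivative shows that, along the fiber over $x$, the vector $\xi^*-\xi$ equals a constant $c$ to infinite order. We must show that $c=0$.

The function $\mathcal Q(\xi)=|\xi|^6(p(x,\xi)^2-1)$ is a polynomial. Its zero set is the compact symmetric set
\[
Z=\{q(x,\theta)\theta:|\theta|=1\}\cup\{0\}.
\]
Since $p(x^*,\xi^*)=1$, the analytic function $\theta\mapsto\mathcal Q(q(x,\theta)\theta+c)$ vanishes to infinite order at one point of the connected sphere $\mathbb S^{n-1}$. So it vanishes identically, that is, $q(x,\theta)\theta+c\in Z$ for all $\theta$. Choose $\theta$ to maximize $q(x,\theta)\theta\cdot c$. By symmetry this maximum is $\max_{\xi\in Z}\xi\cdot c$, and we conclude that $|c|^2\le0$.
\end{proof}

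\end{document}
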